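\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ee{\varepsilon}
\def\Cox{\hfill \Box}
\def\xx{{\bf x}}
\def\yy{{\bf y}}
\def\zz{{\bf z}}
\def\rr{{\bf r}}
\def\ww{{\bf w}}
\def\vv{{\bf v}}
\def\uu{{\bf u}}
\def\mm{{\bf m}}
\def\pp{{\bf p}}
\def\e{{\bf e}}
\def\one{{\bf 1}}
\def\zero{{\bf 0}}
\def\rhat{{\hat{\rr}}}
\def\M{{\mathcal M}}
\def\sing{{\mathcal V}}
\def\TT{{\bf T}}
\def\Ll{{\bf L}}
\def\leray{\mathtt{o}}
\def\Res{{\rm Res}\,}
\renewcommand{\Re}{\operatorname{Re}}
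\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE \bf A short proof of the lacuna theorem\\[1mm]
for multivariate sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Baryshnikov, Melczer and Pemantle showed that in even dimension $d>2k$ the
Cauchy integral for the coefficients of $P/Q^k$ can be moved below a
quadratic cone point of $Q$. We prove this with the implicit function
theorem and the residue calculus of one variable. In polar coordinates the
two sheets of the pole variety join into a single holomorphic root, and the
required deformation replaces the diameter of a disk by a semicircle. The
resulting cycle is explicit and serves a whole compact set of directions.
The proof uses no smoothing of the variety, Morse theory or intersection
pairing.

\section{Introduction}

Let $Q$ be a Laurent polynomial in $d$ variables, let $P$ be entire, and
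consider a convergent Laurent expansion
\begin{equation}\label{eq:F}
F(\zz)=\frac{P(\zz)}{Q(\zz)^k}=\sum_{\rr\in\Z^d}a_\rr\zz^\rr .
\end{equation}
Analytic combinatorics in several variables~\cite{PWM} estimates $a_\rr$
by deforming the torus $\TT$ in Cauchy's formula
\begin{equation}\label{eq:cauchy}
a_\rr=\frac1{(2\pi i)^d}\int_{\TT}\omega_\rr,\qquad
\omega_\rr:=\zz^{-\rr}F(\zz)\,
\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_d}{z_d},
\end{equation}
so as to make $|\zz^{-\rr}|$ small. Usually the deformation is stopped by a
zero $\zz_*$ of $Q$, and $a_\rr$ has the exponential order of
$\zz_*^{-\rr}$. Pemantle and Wilson worked this out for smooth
points~\cite{PW1} and multiple points~\cite{PW2}. Baryshnikov and
Pemantle~\cite{BP} treated quadratic cone points, using the methods of
Atiyah, Bott and G{\aa}rding~\cite{ABG}.

When $d$ is even and $2k<d$, every term of the expansion in~\cite{BP}
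vanishes. This is the analogue of a lacuna for a hyperbolic equation. The
exponential order itself was found to drop for certain diagonals
in~\cite{BMPS}, and Baryshnikov, Melczer and Pemantle~\cite{BMP} proved the
drop in general. Theirs is the only earlier proof we know. It replaces
$\{Q=0\}$ by the smooth variety $\{Q=c\}$, computes a local relative
homology group by Morse theory, locates the class of the torus in that
group by intersection numbers, and then lets $c\to0$.

Here we work with $Q$ itself and write the new contour down. The
ingredients are old. Taking a residue in one distinguished variable is the
method of~\cite{PW1,PW2}. Extending a radial integral to a whole line by
parity, and then shifting that line, is a standard route to Huygens'
principle; see~\cite{BOS} and~\cite[Section~4]{BOP}. From~\cite{BMP} we keep
the plan of splitting the torus into a low cycle and a small cycle that
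contributes nothing. Our use of parity is also close to the heuristic
folding of a cone in~\cite[Section~2]{BMP}. What we add is the observation
that the radial shift can be carried out on the actual singular variety,
inside a small box, where it produces both cycles.

\section{Main result and outline}\label{sec:results}

\subsection*{Main result}

We use the notation of~\cite{BMP}; numbered references are to its arXiv
version. Write $\C_*=\C\setminus\{0\}$, let $\sing$ be the zero set of $Q$
in $\C_*^d$, let $\Sigma$ be the singular locus of $\sing$, and put
$\M=\C_*^d\setminus\sing$. Let $\Ll(\zz)=(\log|z_1|,\dots,\log|z_d|)$ and
$\TT(\xx)=\Ll^{-1}(\xx)$. The components of $\R^d\setminus\Ll(\sing)$ are
open and convex, and each component $B$ gives an expansion~\eqref{eq:F},
with $\TT=\TT(\xx)$ in~\eqref{eq:cauchy} for any $\xx\in B$
\cite[Chapter~6]{GKZ}. Set $|\rr|=\sum|r_j|$ and $\rhat=\rr/|\rr|$. The
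{\bf height} is $h_\rhat(\zz)=-\rhat\cdot\Ll(\zz)$. Given
$\zz_*=\exp(\xx_*)$ with $\xx_*\in\partial B$, write
$$A(-\ee)=\{\zz\in A: h_\rhat(\zz)<h_\rhat(\zz_*)-\ee\}.$$

\begin{defn}[quadratic singularity]
The point $\zz_*$ is a {\bf real hyperbolic quadratic singularity} of $Q$ if
the Taylor series of $Q$ at $\zz_*$ begins with a real quadratic form of
signature $(1,d-1)$.
\end{defn}

\begin{defn}[tangent cone; supporting vector]\label{def:support}
The {\bf tangent cone} $C$ consists of the $\vv\in\R^d$ with
$\xx_*+\tau\vv\in B$ for all small $\tau>0$. A vector $\rr$ is
{\bf supporting} if $\rr\cdot\vv<0$ for every nonzero $\vv\in\overline C$.
\end{defn}

The following is \cite[Theorem~2.3]{BMP}.\footnote{We restore the factor
$(2\pi i)^{-d}$, which is suppressed there. A supporting vector makes the
height on $\overline B$ least at $\xx_*$; this is the sign used in the
proofs and examples of~\cite{BMP}, although its Definition~2.2 prints
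``maximum''.} The cycles there may depend on $\rhat$, subject to a uniform
bound on volume. Ours do not depend on $\rhat$.

\begin{thm}[main theorem]\label{th:main}
Let $P$ be entire, $Q$ a Laurent polynomial and $k\ge0$ an integer, and let
\eqref{eq:F} be the expansion belonging to $B$. Suppose that
$\xx_*\in\partial B$, that $\zz_*=\exp(\xx_*)$ is a real hyperbolic quadratic
singularity of $Q$, and that $\TT(\xx_*)\cap\sing=\{\zz_*\}$. Let $K$ be a
compact set of supporting unit vectors. If $d$ is even and $2k<d$, then the
following hold for all small $\ee>0$.
\begin{enumerate}[(i)]
\item There is a compact $d$-cycle $\Gamma$ of finite volume, lying in
$\M(-\ee)$ for every $\rhat\in K$, such that
$$a_\rr=\frac1{(2\pi i)^d}\int_\Gamma\omega_\rr
\qquad\text{whenever }\rhat\in K.$$
\item If $P$ is a polynomial, there is a compact $(d-1)$-cycle $\gamma$ of
finite volume, lying in $\sing(-\ee)$ for every $\rhat\in K$, such that
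$$a_\rr=\frac1{(2\pi i)^d}\int_\gamma\Res\omega_\rr$$
for all but finitely many $\rr$ with $\rhat\in K$. If
$\dim_\R\Sigma\le d-2$, then $\gamma$ avoids $\Sigma$.
\end{enumerate}
\end{thm}

As in \cite[Definition~3.4]{BMP}, the integral of the residue over $\gamma$
is the integral of $\omega_\rr$ over a tube around $\gamma$; see
Section~\ref{sec:prelim}. The proof in~\cite{BMP} uses the condition
$\dim_\R\Sigma\le d-2$, through its Corollary~7.2. We need it only for the
last sentence of~(ii), and Section~\ref{sec:example} shows that it cannot be
dropped from that sentence.

\subsection*{Motivation}

Part~(i) gives $a_\rr=O(\zz_*^{-\rr}e^{-\ee|\rr|})$ uniformly for
$\rhat\in K$. The guiding example in~\cite{BMPS,BMP} is the
Gillis--Reznick--Zeilberger function
$1/(1-z_1-z_2-z_3-z_4+27z_1z_2z_3z_4)$. Its cone point
$(1/3,1/3,1/3,1/3)$ suggests that the diagonal has exponential order $81^n$,
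whereas the true order is $9^n$.

\subsection*{Heuristic argument}

In logarithmic coordinates $(t,\uu)\in\C\times\C^{d-1}$ the model integrand
is $e^{-nt}/(t^2-\uu\cdot\uu)$, with $\uu$ imaginary. Write $\uu=s\sigma$,
where $\sigma$ is a real unit vector and $s\in[0,i\rho]$. The residues at
$t=\pm s$, multiplied by the Jacobian $s^{d-2}$, add up to
$\frac12s^{d-3}(e^{-ns}-e^{ns})$. For even $d$,
$$\int_0^{i\rho}s^{d-3}(e^{-ns}-e^{ns})\,ds
 =\int_{-i\rho}^{i\rho}s^{d-3}e^{-ns}\,ds .$$
The cone point $s=0$ is no longer an endpoint, and for $d\ge4$ it is not a
pole. The path can therefore be moved to the right, where $e^{-ns}$ is small.

\subsection*{Outline of the proof}

The proof follows this calculation. Section~\ref{sec:prelim} fixes
coordinates and conventions, and then there are three steps.
\begin{enumerate}[1.]
\item Find the root $t=\lambda(s,\sigma)$ that replaces $t=s$
(Section~\ref{sec:root}).
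\item Record the passage from diameter to semicircle as a cycle $Z$ in $\M$
over which $\omega_\rr$ integrates to zero (Section~\ref{sec:local}).
\item Add $Z$ to the torus (Section~\ref{sec:proof}).
\end{enumerate}

\section{Preliminaries: coordinates, chains, residues}\label{sec:prelim}

The hypotheses of Theorem~\ref{th:main} are in force from now on. Put
$f(\ww)=Q(\exp(\xx_*+\ww))=q(\ww)+O(\|\ww\|^3)$, where $\|\cdot\|$ is the
Euclidean norm. Since $\zz_*$ is real, $q$ is a real quadratic form of
signature $(1,d-1)$. The next fact is taken as part of the setting
in~\cite{BMP}. For completeness we prove it, by the usual arguments for
hyperbolic functions (compare~\cite{Ga,ABG,BP}).

\begin{lem}\label{lem:cone}
The cone $C$ is one of the two components of $\{q>0\}\subset\R^d$, after a
possible change of sign of $Q$ when $d=2$.
\end{lem}

\noindent{\sc Proof:}
On any compact subset of $C+i\R^d$ the functions $\tau^{-2}f(\tau\ww)$ have
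no zeros for small $\tau>0$, and they converge to $q$. By Hurwitz's theorem,
$q$ has no zeros on $C+i\R^d$. If $d>2$ and $q(\e)<0$, there is a real $\yy$
that is $q$-orthogonal to $\e$ with $q(\yy)=q(\e)$; then $q(\e+i\yy)=0$, so
$\e\notin C$. Hence $C$ lies in a component $C'$ of $\{q>0\}$.

Now let $\e\in C$ and $\vv\in C'$. For small $\delta>0$ and small real $\yy$,
the function $\zeta\mapsto f(\delta\e+\zeta\vv+i\yy)$ has exactly two zeros
in a fixed small disk about $0$. Neither lies on the imaginary axis, because
$\xx_*+\delta\e\in B$. When $\yy=\zero$ and $\delta\to0$, they are asymptotic
to $\delta$ times the roots of $q(\e+\zeta\vv)$, a quadratic with positive
coefficients. By continuity both zeros always have negative real part. Thus
$f(\delta\e+\zeta\vv+i\yy)\ne0$ for $0\le\zeta\le\delta$ and small $\yy$. For
small $\delta$ this also holds for all other $\yy$ modulo $2\pi\Z^d$, because
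$\TT(\xx_*)\cap\sing=\{\zz_*\}$. So $\xx_*+\delta(\e+\vv)\in B$. Every vector
of $C'$ has the form $\e+\vv$, whence $C'=C$.
$\Cox$

\medskip
Choose positively oriented real linear coordinates $(t,\uu)$ for $\ww$ in which
$$q=t^2-\uu\cdot\uu,\qquad C=\{t<-\|\uu\|\}.$$
We use them as a chart near $\zz_*$. In this chart
$\omega_\rr=Hf^{-k}\,dt\wedge d\uu$, where $H$ is an entire function
depending on $\rr$. A supporting vector satisfies
$\rhat\cdot\ww=\alpha(t+\beta\cdot\uu)$ with $\alpha>0$ and $\|\beta\|<1$.
Let $b<1$ be the maximum of $\|\beta\|$ over $K$, and let
$$\Lambda=\{(t,\uu)\in\R^d: t\ge b\|\uu\|\}.$$
Call a subset of $\C_*^d$ {\bf low} if $\Ll$ maps it into $\xx_*+\Lambda$. On
a low set, $h_\rhat\le h_\rhat(\zz_*)$ for all $\rhat\in K$. For $\vv$ in the
interior of $\Lambda$ we have
\begin{equation}\label{eq:m}
m(\vv):=\min_{\rhat\in K}\rhat\cdot\vv>0 .
\end{equation}

Our chains are integer combinations of compact oriented subanalytic pieces,
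taken up to subdivision. Finitely many such pieces can be triangulated
together and have finite volume. The support of a chain is what remains after
cancellation. Products carry the product orientation.

The following standard description of residues is needed only for part~(ii).
Let $W$ be a $(d+1)$-chain made of real-analytic manifolds with corners, with
$\partial W$ in $\M$. Suppose that $W$ is {\bf transverse} to $\sing$, meaning
that each face is transverse to $\sing\setminus\Sigma$ and to each stratum of
a fixed algebraic stratification of $\Sigma$. Then $W\cap\Sigma$ has dimension
at most $\dim_\R\Sigma-(d-1)\le d-3$. Hence $\gamma=W\cap\sing$ is a compact
$(d-1)$-cycle, and it avoids $\Sigma$ if $\dim_\R\Sigma\le d-2$. The
{\bf tube} around $\gamma$ in $W$ is
$\leray\gamma=\partial(W\cap\{|Q|\le\delta\})$ for small $\delta>0$. Stokes'
theorem on $W\cap\{|Q|\ge\delta\}$ gives
\begin{equation}\label{eq:res}
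\int_\gamma\Res\omega_\rr:=\int_{\leray\gamma}\omega_\rr
=\int_{\partial W}\omega_\rr .
\end{equation}
When $\gamma$ avoids $\Sigma$, this is Leray's tube, and the left side is the
integral of the usual residue form, normalized as in~\cite{BMP}. When $\gamma$
meets $\Sigma$, a case in which~\cite{BMP} defines no tube, we regard the tube
as part of the data of $\gamma$.

\section{The variety in polar coordinates}\label{sec:root}

Let $S$ be the unit sphere in $\R^{d-1}$. Since $f$ vanishes to second order,
$$G(\mu,s,\sigma):=s^{-2}f(s\mu,s\sigma)$$
is entire, and $G(\mu,0,\sigma)=\mu^2-1$ for $\sigma\in S$. The implicit
function theorem and the compactness of $S$ give a root $\mu(s,\sigma)$ of $G$
with $\mu(0,\sigma)=1$, defined for all small complex $s$ and all
$\sigma\in S$. Put $\lambda(s,\sigma)=s\mu(s,\sigma)$. This function is real
analytic, and holomorphic in $s$.

\begin{lem}\label{lem:root}
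Let $\rho>0$ be small and let $\Delta=\{|t|\le2\rho\}$. Then $f(t,\uu)\neq0$
for $t\in\partial\Delta$ and $\|\uu\|\le\rho$. Moreover, for $0<|s|\le\rho$
and $\sigma\in S$:
\begin{enumerate}[(i)]
\item $|\lambda(s,\sigma)-s|<|s|$;
\item the zeros of $f(\cdot,s\sigma)$ in $\Delta$ are the two distinct points
$\lambda(s,\sigma)$ and $\lambda(-s,-\sigma)$;
\item $\Re\lambda(s,\sigma)>b\Re s$ if $\Re s\ge0$.
\end{enumerate}
\end{lem}

\noindent{\sc Proof:}
Take $\rho$ so small that the chart is injective on
$\Delta\times\{\|\uu\|\le\rho\}$, that $\xx_*+(t,\zero)\in B$ for
$-3\rho\le t<0$, and that
\begin{equation}\label{eq:deriv}
|\partial_s\lambda-1|<1-b\qquad(|s|\le\rho,\ \sigma\in S).
\end{equation}
Integrating~\eqref{eq:deriv} gives~(i). For $|t|=2\rho$ and $\|\uu\|\le\rho$
we have $|f-t^2|\le\rho^2+O(\rho^3)<|t|^2$. So $f(\cdot,\uu)$ has no zeros on
$\partial\Delta$ and, by Rouch\'e's theorem, two inside. The points in~(ii)
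are zeros, and they are distinct by~(i).

For~(iii), first let $s\neq0$ be imaginary. The point $(\lambda,s\sigma)$ of
$\sing$ differs from $\zz_*$ and lies on the torus over
$\xx_*+(\Re\lambda,\zero)$. If $\Re\lambda<0$, this torus lies over $B$ and
misses $\sing$. If $\Re\lambda=0$, it meets $\sing$ only at $\zz_*$. Hence
$\Re\lambda>0$. Finally, $\Re\lambda-b\Re s$ vanishes at $s=0$ and is strictly
increasing in $\Re s$ by~\eqref{eq:deriv}. This proves~(iii).
$\Cox$

\section{A local cycle near the quadratic point}\label{sec:local}

Fix such a $\rho$. Let $D=\{i\yy:\yy\in\R^{d-1},\ \|\yy\|\le\rho\}$, oriented
by $\yy$, and orient $S$ as the boundary of the unit ball. Let $A$ be the
semicircle $\{|s|=\rho,\ \Re s\ge0\}$, running from $-i\rho$ to $i\rho$. For
a small disk $\Delta'=\{|\zeta|\le\kappa\}$, define the $(d+1)$-chain
$$N=\Phi(\Delta'\times A\times S),\qquad
\Phi(\zeta,s,\sigma)=(\lambda(s,\sigma)+\zeta,\ s\sigma).$$
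By Lemma~\ref{lem:root} and compactness, we can choose $\kappa>0$ so that for
all $(s,\sigma)\in A\times S$ the closed disks of radius $\kappa$ about the two
zeros are disjoint and lie inside $\Delta$, and
$\Re\lambda(s,\sigma)-\kappa\ge b\Re s$. Since $\|\Re(s\sigma)\|=\Re s$, the
last condition says that $N$ is low.

\begin{pr}\label{pr:Z}
The cycle $Z:=\partial(\Delta\times D-N)$ is supported in $\M$, and
$\int_Z\omega_\rr=0$ for every $\rr$.
\end{pr}

\noindent{\sc Proof:}
Put $\Theta=\Phi(\partial\Delta'\times A\times S)$ and
$E_\pm=\Phi(\Delta'\times\{\pm i\rho\}\times S)$. Then
\begin{equation}\label{eq:Z}
Z=\partial\Delta\times D\;-\;\Theta\;+\;
\bigl(\Delta\times\partial D-E_++E_-\bigr).
\end{equation}
The first two terms avoid $\sing$, by Lemma~\ref{lem:root} and the choice of
$\kappa$. Both $E_+$ and $E_-$ lie in $\Delta\times\partial D$. Over the point
$i\rho\sigma\in\partial D$ they are the disks of radius $\kappa$ about the two
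zeros, $\lambda(i\rho,\sigma)$ and $\lambda(-i\rho,-\sigma)$ respectively. The
map $\sigma\mapsto i\rho\sigma$ from $S$ to $\partial D$ preserves orientation.
The map $\sigma\mapsto-i\rho\sigma$ has degree $(-1)^{d-1}$, which is $-1$
\emph{because $d$ is even}. So the bracket in~\eqref{eq:Z} is
$\Delta\times\partial D$ with both families of disks removed, and it too avoids
$\sing$.

The bracket contributes nothing to the integral, since the $(d-1)$-form $d\uu$
vanishes on $\partial D$. To compare the other two terms, set
$$R(s,\sigma)=s^{d-1-2k}\oint_{|\mu-1|=1}
\frac{H(s\mu,s\sigma)}{G(\mu,s,\sigma)^k}\,d\mu .$$
By parts (i) and (ii) of Lemma~\ref{lem:root}, for $|s|\le\rho$ the only zero
of $G$ in the disk $|\mu-1|\le1$ is the interior point $\mu(s,\sigma)$. Hence
$R$ is holomorphic in $s$ on $|s|\le\rho$, including at $s=0$
\emph{because $2k<d$}. For $s\ne0$ the substitution $t=s\mu$ gives
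$$R(s,\sigma)=2\pi i\,s^{d-2}
\operatorname*{res}_{t=\lambda(s,\sigma)}\frac{H(t,s\sigma)}{f(t,s\sigma)^k}.$$
Under $\uu=s\sigma$ the form $d\uu$ becomes $s^{d-2}ds\wedge d\sigma$, where
$d\sigma$ is the area form of $S$. Therefore
\begin{align*}
\int_{\partial\Delta\times D}\omega_\rr
&=\int_S\int_0^{i\rho}\bigl[R(s,\sigma)+R(-s,-\sigma)\bigr]\,ds\,d\sigma\\
&=\int_S\int_{-i\rho}^{i\rho}R(s,\sigma)\,ds\,d\sigma
 \;=\;\int_S\int_AR(s,\sigma)\,ds\,d\sigma\;=\;\int_\Theta\omega_\rr .
\end{align*}
The first equality is the residue theorem in $t$, with $(-s)^{d-2}=s^{d-2}$.
The second uses the invariance of area measure under $\sigma\mapsto-\sigma$.
The third is Cauchy's theorem in $s$, and the last is the residue theorem in
$\zeta$.
$\Cox$

\section{Proof of the main theorem}\label{sec:proof}

A compact cycle in $\M$ keeps its homology class in $\M$ when it is multiplied
coordinatewise by a point $\pp$ close to $\one=(1,\dots,1)$. In the chart, this
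multiplication is a small translation.

\medskip
\noindent{\sc Proof of Theorem~\ref{th:main}}~$(i)$:
Let $\TT_*=\TT(\xx_*)$. The diameter $I=[-2i\rho,2i\rho]$ cuts $\Delta$ into a
left half $\Delta_-$ and a right half $\Delta_+$, and $I\times D$ is a
neighborhood of $\zz_*$ in $\TT_*$. Dent the torus by setting
$$\TT_-=\TT_*-\partial(\Delta_-\times D).$$
The piece $I\times D$ cancels. What remains lies in the union of
$\TT_*\setminus\{\zz_*\}$, $\partial\Delta\times D$ and
$\Delta_-\times\partial D$. All three avoid $\sing$, the last because both
zeros over $\partial D$ have positive real part by Lemma~\ref{lem:root}(iii).
After a small translation in the negative $t$ direction, both $\TT_*$ and
$\Delta_-\times D$ lie over $B$. Thus $\TT_-$ is homologous in $\M$ to a torus
over $B$.

Now put
\begin{equation}\label{eq:Gamma}
\Gamma_0:=\TT_-+Z=\TT_*+\partial(\Delta_+\times D-N).
\end{equation}
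By the first expression and Proposition~\ref{pr:Z}, the cycle $\Gamma_0$ lies
in $\M$ and $\int_{\Gamma_0}\omega_\rr=(2\pi i)^da_\rr$. By the second,
$\Gamma_0$ is low. Choose $\pp$ close to $\one$ with $\Ll(\pp)$ in the interior
of $\Lambda$. Multiplication by $\pp$ lowers $h_\rhat$ by at least
$m(\Ll(\pp))$ for every $\rhat\in K$. So $\Gamma=\pp\,\Gamma_0$ has the
required properties for every $\ee<m(\Ll(\pp))$.
$\Cox$

\medskip
\noindent{\sc Proof of Theorem~\ref{th:main}}~$(ii)$:
As in~\cite{BMP}, we join $\Gamma$ to a distant torus. Choose $\vv$ in the
interior of $\Lambda$ so that the numbers $\mm\cdot\vv$ are distinct as $\mm$
runs over the exponents of $Q$. For all $\ell$ at least some $\ell_0>0$, one
term of $Q$ has more than twice the total modulus of the others on
$\TT_\ell:=\TT(\xx_*+\ell\vv)$. These tori are therefore homologous in $\M$.
Since $P$ is a polynomial, $|F|\le ce^{c\ell}$ on them for some constant $c$,
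and so
$$\Bigl|\int_{\TT_{\ell_0}}\omega_\rr\Bigr|
=\Bigl|\int_{\TT_\ell}\omega_\rr\Bigr|
\le(2\pi)^dc\,\zz_*^{-\rr}e^{\ell(c-m(\vv)|\rr|)}\qquad(\rhat\in K).$$
Letting $\ell\to\infty$ shows that this integral is zero once $|\rr|>c/m(\vv)$.

Let $X$ be the union of the $\TT_\ell$ for $0\le\ell\le\ell_0$, oriented so that
$\partial X=\TT_*-\TT_{\ell_0}$. The chain $W_0=X+\Delta_+\times D-N$ is low,
and $\partial W_0=\Gamma_0-\TT_{\ell_0}$ by~\eqref{eq:Gamma}. The map
$(\pp,\zz)\mapsto\pp\zz$ is a submersion in $\pp$, so by Sard's theorem
$W=\pp\,W_0$ is transverse to $\sing$ for almost every $\pp$. Choose the point
$\pp$ of part~(i) with this property. Then $\gamma=W\cap\sing$ lies in
$\sing(-\ee)$, and it avoids $\Sigma$ if $\dim_\R\Sigma\le d-2$.
By~\eqref{eq:res},
$$\int_\gamma\Res\omega_\rr
=\int_{\Gamma_0}\omega_\rr-\int_{\TT_{\ell_0}}\omega_\rr=(2\pi i)^da_\rr$$
whenever $\rhat\in K$ and $|\rr|>c/m(\vv)$.
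$\Cox$

\section{An example with a large singular locus}\label{sec:example}

This section is not part of the proof. It shows that, for general $Q$, the
cycle in part~(ii) must be allowed to meet $\Sigma$. The obstruction is adapted
from Oka's counterexample to the second Cousin problem~\cite{Oka}. Let $d=4$,
$k=1$ and $g=z_2^2+z_2^{-2}+z_3^2+z_3^{-2}$. Set
$$Q_0=1-z_1g,\qquad Q_1=Q_0+\frac{z_2+z_3-1}{100},\qquad
Q_2=(1-5z_1)^2+\sum_{j=2}^4(2-z_j-z_j^{-1}),$$
$$F=\frac1{Q_0}+z_2\frac{\partial}{\partial z_2}\log(Q_1Q_2).$$
Then $F=P/Q$ for polynomials $P$ and $Q$, where $Q$ is a monomial times
$Q_0Q_1Q_2$.

\begin{pr}
An expansion of $F$ satisfies the hypotheses of Theorem~\ref{th:main} with
$\zz_*=(1/5,1,1,1)$ and $K=\{(1,0,0,0)\}$. For $\rr=(n,0,0,0)$ with $n>0$ even
it has $a_\rr>0$, but $\int_\gamma\Res\omega_\rr=0$ for every compact $3$-cycle
$\gamma$ in $\sing(-\ee)\setminus\Sigma$.
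\end{pr}

\noindent{\sc Proof:}
Suppose $|z_1|\le1/5$ and $|z_2|=|z_3|=|z_4|=1$. Then $|Q_0|\ge1/5$, so
$Q_1\ne0$. The sum in $Q_2$ is a real number $E\ge0$, and $Q_2=0$ forces
$|5z_1|^2=1+E$. Thus $\zz_*$ is the only zero of $Q$ in this set, and we take
for $B$ the component containing $\xx_*-(\tau,0,0,0)$ for $\tau>0$. The factors
$Q_0$ and $Q_1$ are positive at $\zz_*$, and $Q_2$ has quadratic part
$w_1^2-w_2^2-w_3^2-w_4^2$. By Lemma~\ref{lem:cone} the hypotheses hold.

The second summand of $F$ contributes to $\omega_\rr$ the form
$z_1^{-n-1}dz_1\wedge d\log(Q_1Q_2)\wedge d\log z_3\wedge d\log z_4$, which is
exact on $\M$ and can be ignored. So $a_\rr$ is the constant term of $g^n$,
which is positive. Also, $\int_\gamma\Res\omega_\rr$ is a constant times
$$\int_{\gamma'}g^n\,d\log z_2\wedge d\log z_3\wedge d\log z_4,$$
where the cycle $\gamma'\subset\C_*^3$ is the projection of the part of $\gamma$
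on $\{Q_0=0\}$. On $\gamma'$ we have $|g|<5$ by the height condition, and
$z_2+z_3\neq1$ because $\{Q_0=Q_1=0\}\subset\Sigma$. It suffices to show that
$\gamma'$ bounds in $\C_*^3$.

In the $(z_2,z_3)$-space $\C_*^2$, the surface $\{(z,1-z):\Im z>0\}$ is bounded
by three real arcs. Attach to these arcs the real region
$\{z_2,z_3>0,\ z_2+z_3\le1\}$ and the two real regions forming
$\{z_2z_3<0,\ z_2+z_3\ge1\}$. The result is a properly embedded topological
plane $Y$. Let $\varphi$ be the golden ratio. Since
$2/\varphi>1=\varphi-1/\varphi$, at each point of the attached regions one of
$|z_2|,|z_3|$ lies outside $(1/\varphi,\varphi)$, so that
$g\ge\varphi^2+\varphi^{-2}+2=5$. Hence $\gamma'$ misses $Y\times\R_{>0}$. The
unit torus, which generates $H_3(\C_*^3)\cong\Z$, meets $Y\times\R_{>0}$
transversely at the single point $(e^{i\pi/3},e^{-i\pi/3},1)$. Therefore
$[\gamma']=0$.
$\Cox$

\section{Concluding remarks}

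\subsection*{The two hypotheses}

The conditions on $d$ and $k$ enter only in Proposition~\ref{pr:Z}. Evenness of
$d$ makes the two ends of $N$ cut out the two poles, so that the two radii join
into a diameter. The inequality $2k<d$ lets the Jacobian $s^{d-2}$ absorb the
pole of order at most $2k-1$ created when the roots collide. Part~(i) uses only
that $P$ and $Q$ are holomorphic.

\subsection*{The multiplicity}

For the Gillis--Reznick--Zeilberger function, the next critical points
contribute with multiplicity~$3$. This was established in~\cite{BMP} by rigorous
numerical analytic continuation, and Problem~1 there asks for a direct
derivation. We have not addressed that question, but~\eqref{eq:Gamma} gives an
explicit cycle from which to start.

\begin{problem}
Recover this multiplicity by following the cycle~\eqref{eq:Gamma} down to the
next critical height.
\end{problem}

\end{document}
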